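\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}

\begin{document}

\title[It\^o processes with supercritical drift]
{Summability of Green's functions of It\^o processes with supercritical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krylov's improved Aleksandrov estimate, in which the dimension $d$ is
replaced with some $d_0<d$, is known for uniformly nondegenerate It\^o
processes under scale invariant restrictions on the drift. We prove it
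for drifts that are sums of a Morrey part of any size and a supercritical
part, and we find the exact relation between $d_0$ and the summability of
the latter. We also prove Harnack's inequality for drifts in
$L_{d+1}(\bR^{d+1})$, with a constant that depends on the drift only
through its norm.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\ge2$ and $\delta\in(0,1]$, and let $\bS_\delta$ be the
set of symmetric $d\times d$ matrices with spectrum in
$[\delta,\delta^{-1}]$. By an \emph{It\^o process} we mean an
$\bR^d$-valued process
$$
x_t=x_0+m_t+\int_0^tb_s\,ds
$$
on a probability space with a filtration $\cF_t$. Here $x_0$ is
nonrandom, $m_t$ is a continuous martingale with $m_0=0$ and
$d\langle m^i,m^j\rangle_t=2a^{ij}_t\,dt$, $a_t\in\bS_\delta$, and $b_t$
is progressively measurable with locally integrable paths. Also fix
$p_0,q_0\in[1,\infty)$ with $d/p_0+1/q_0=1$.

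If $|b_t|\le h(t,x_t)$ with $h\in L_{p_0,q_0}$, then
\begin{equation}\label{alek}
E\int_0^\infty e^{-t}f(t,x_t)\,dt\le N\|f\|_{L_{p,q}}
\end{equation}
whenever $d/p+1/q\le1$; see Nazarov \cite{Na} and Krylov \cite{K1}.
The main result of Krylov's paper \cite{K2}, Theorem 3.6, widens this
range to $d_0/p+1/q\le1$ with some $d_0<d$. It requires that
\begin{equation}\label{morrey}
\|h\|^{q_0}_{L_{p_0,q_0}(C_\rho(t,x))}\le H\rho
\end{equation}
for all $t,x,\rho$, and also that on cylinders of radius $\rho$ and
height $\theta\rho^2$ the right-hand side can be multiplied by a factor
$W(\theta)$ that vanishes as $\theta\downarrow0$.

Our purpose is to remove both the factor $W$ and the scale invariance.
Suppose that $|b_t|\le(h+g)(t,x_t)$, where $h$ satisfies \eqref{morrey}
for $\rho\le1$ with an arbitrary $H$, and $g$ belongs, uniformly locally,
to $L_{p_1,q_1}$ with
\begin{equation}\label{super}
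\frac d{p_1}+\frac d{d_0q_1}\le1,\qquad p_1,q_1<\infty.
\end{equation}
Theorem \ref{main} says that \eqref{alek} then holds for $d_0/p+1/q\le1$,
provided that $d_0\in(d_1,d)$, where $d_1<d$ does not depend on $g$. Thus
every pair with $d/p_1+1/q_1<1$ produces a gain, whereas scale invariance
would call for $d/p_1+2/q_1=1$. For instance,
$g=(|x|+\sqrt{|t|})^{-1-\varepsilon}$ with $0<\varepsilon<1/(d+1)$ is
allowed. Relation \eqref{super} cannot be weakened (Example \ref{sharp}).
If $h=0$, then $d_1$ is also best possible, because it equals the
threshold for processes with no drift at all.

Section \ref{sec2} contains the estimate that replaces $W$. It implies
that the process stays in the unit ball for a fixed time with probability
at least $N^{-1}\exp(-N\|h\|_{L_{d+1}}^{d+1})$, however large the norm
is. In Section \ref{sec3} we bound Green's functions through a moment of
the drift and deduce the main theorem. Section \ref{sec4} applies the
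exit estimate to Harnack's inequality. In \cite[Remark 4.1]{K2} Krylov
expressed the belief that this inequality needs only $b\in L_{p_0,q_0}$.
We prove this for $p_0=q_0=d+1$ and leave the other pairs open.

The results of \cite{K2} were developed in \cite{K3,K4,K5,K6} and in the
book \cite{K7}, where they are obtained for drifts with small Morrey
norms and for ``moderated'' drifts. These hypotheses still keep the
rescaled drift under control on all small scales. For measurable
diffusion and supercritical drift the best range in \eqref{alek} that we
know of is $d/p+1/q\le1$. For $p_0=q_0=d+1$, Chen's preprint \cite{Ch}
states an $L_p$-estimate with $p<d+1$ and Harnack's inequality under
\eqref{morrey} with any $H$. Its reverse H\"older inequality is derived
by taking the radius small, a step we could not verify under a scale
invariant hypothesis, and we do not use that paper. Harnack's inequality
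for elliptic equations with drift in $L_d$ is due to Safonov \cite{Sa}.
For single-scale Harnack inequalities with supercritical divergence-free
drifts see \cite{AD}.

We use the notation of \cite{K2}. Thus $B_R(x)$ is an open ball,
$C_R(t,x)=[t,t+R^2)\times B_R(x)$, zero arguments are dropped, and
$\tau_R$ is the first exit time of $(t,x_t)$ from $C_R$. Lebesgue measure
is written $|\cdot|$. In the norm of $L_{p,q}$ the exponent $p$ refers to
$x$ and $q$ to $t$, and the norm with the larger exponent is taken first.
We set $L_p=L_{p,p}$. Positive constants $N$ and $c$ may vary from line
to line and may always depend on $d$ and $\delta$.

\section{Exit times of processes with drift in $L_{p,q}$}\label{sec2}

We rely on \cite[Theorem 4.3]{K1}: there is $N_0=N_0(d,\delta)\ge1$ such
that for any It\^o process, stopping time $\gamma$, Borel $f\ge0$, and
$p,q\in[1,\infty]$ with $d/p+1/q=1$,
\begin{equation}\label{kry}
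E\int_0^\gamma f(t,x_t)\,dt\le
N_0\Big((E\gamma)^{1/2}+E\int_0^\gamma|b_t|\,dt\Big)^{d/p}\|f\|_{L_{p,q}}.
\end{equation}
By localization, $(t,x_t)$ spends no time in sets of measure zero.

Three routine observations will be used freely. First, an estimate valid
for all It\^o processes holds for $x_{\gamma+\cdot}$ conditionally on
$\cF_\gamma$, as one sees by passing to regular conditional
distributions. We write $E_\gamma=E(\,\cdot\mid\cF_\gamma)$. Second, the
drift may be switched off after a stopping time without affecting the
earlier part of the path. Third, replacing $(p,q)$ with
$(\vartheta p,\vartheta q)$, $\vartheta<1$, preserves the order of
integration and gives a weaker norm on $C_1$.

\begin{assumption}\label{as2}
We have $x_0=0$ and $|b_t|\le(h_0+h_1)(t,x_t)+\beta_t$ for $t<\tau_1$.
Here $\beta_t\ge0$ is progressively measurable and, for $i=0,1$,
$h_i\ge0$, $\|h_i\|_{L_{p_i,q_i}(C_1)}\le K$, $p_i,q_i<\infty$, and
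$d/p_i+1/q_i\le1$.
\end{assumption}

Under this assumption
\begin{equation}\label{drift}
E\int_0^{\tau_1}|b_t|\,dt\le N\Big(1+E\int_0^{\tau_1}\beta_t\,dt\Big),
\qquad N=N(K,p_i,q_i).
\end{equation}
Indeed, we may suppose that $d/p_i+1/q_i=1$. Stop the process when
$\int|b_t|\,dt$ reaches a given level, apply \eqref{kry} to $h_iI_{C_1}$,
use Young's inequality ($d/p_i<1$), and let the level tend to infinity.

The next lemma reduces mixed norms to unmixed ones. It is a pointwise
form of Nazarov's interpolation argument \cite{Na}.

\begin{lemma}\label{split}
Let $n,p,q\in[1,\infty)$, $n/p+1/q=1$, $f\ge0$, $\|f\|_{L_{p,q}}\le1$,
and $\eta>0$. Then $f\le k+f_1$, where $k,f_1\ge0$,
$$
\int f_1^{n+1}\,dxdt\le\eta^{n+1-\max(p,q)},
$$
and $k=k(t)$, $\|k\|_{L_1(\bR)}\le\eta$ if $p\ge q$, while $k=k(x)$,
$\|k\|_{L_n(\bR^d)}\le\eta$ if $p<q$.
\end{lemma}

\begin{proof}
Take $k=\eta\|f(t,\cdot)\|_{L_p}^q$ or
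$k=\eta\|f(\cdot,x)\|_{L_q}^{p/n}$, respectively, and $f_1=fI_{f>k}$.
Since $\max(p,q)\ge n+1$ and $nq+p=pq$, we have, respectively,
\begin{align*}
\int f_1^{n+1}dx&\le k^{n+1-p}\int f^pdx
=\eta^{n+1-p}\|f(t,\cdot)\|^q_{L_p},\\
\int f_1^{n+1}dt&\le k^{n+1-q}\int f^qdt
=\eta^{n+1-q}\|f(\cdot,x)\|^p_{L_q}
\end{align*}
on the slices where $0<k<\infty$. It remains to integrate in the other
variable.
\end{proof}

As in the proof of \eqref{kry} in \cite{K1}, we need supersolutions with
bounded gradient. We get them from a control problem. Let $\cC$ be the
set of nonnegative bounded uniformly continuous functions on
$[0,1]\times\bR^d$. For $f\in\cC$ set
$$
Uf(t,x)=\sup E\int_0^{1-t}\big[f(t+s,x+y_s)-|v_s|\big]\,ds,
$$
where $y_0=0$, $dy_s=\sqrt{2\alpha_s}\,dw_s+v_s\,ds$, and the supremum is
over all progressively measurable $\bS_\delta$-valued $\alpha$ and
bounded $v$ on the Wiener space. Fix a probability density
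$\zeta\in C_0^\infty((0,1)\times B_1)$ and for $\varepsilon<1/4$ put
$u^{(\varepsilon)}(t,x)=\int u(t+\varepsilon s,x+\varepsilon y)
\zeta(s,y)\,dyds$.

\begin{lemma}\label{test}
Let $f,g\in\cC$.

(i) We have $Uf\in\cC$ and
$|Uf-Ug|(t,x)\le\int_t^1\sup_y|f-g|(s,y)\,ds$.

(ii) Let $f$ be a finite sum of functions $f_i\ge0$, each lying in some
$L_{p,q}$ with $d/p+1/q=1$. If the corresponding norms satisfy
$\lambda:=N_0\sum\|f_i\|\le1$, then $Uf\le\lambda$.

(iii) For $z=Uf$, $t\le1/2$, and all $a\in\bS_\delta$,
$$
|Dz^{(\varepsilon)}|\le1,\qquad
\partial_tz^{(\varepsilon)}+a^{ij}D_{ij}z^{(\varepsilon)}
+f^{(\varepsilon)}\le0.
$$
\end{lemma}

\begin{proof}
We have $0\le Uf\le\sup f$, and the expectations defining $Uf$ are
equicontinuous in $(t,x)$. This and the definition give (i). By
\eqref{kry} each expectation is at most $\lambda(1+B)-B\le\lambda$, where
$B=E\int_0^{1-t}|v_s|\,ds$. This gives (ii).

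For constant $a$ and $v$ and $y_s=\sqrt{2a}\,w_s+vs$ we have the easy
half of Bellman's principle:
$$
z(t,x)\ge E\int_0^r\big[f(t+s,x+y_s)-|v|\big]ds+Ez(t+r,x+y_r).
$$
To see this, use $(a,v)$ until time $r$. If $y_r$ is in a large ball,
continue with one of finitely many almost optimal controls, which is
possible by equicontinuity. Otherwise continue with zero drift. Now
mollify, divide by $r$, and let $r\downarrow0$. We find
$$
\partial_tz^{(\varepsilon)}+a^{ij}D_{ij}z^{(\varepsilon)}
+f^{(\varepsilon)}+v^iD_iz^{(\varepsilon)}-|v|\le0 .
$$
Taking $v=0$ and letting $|v|\to\infty$ yields (iii).
\end{proof}

Set $T_0=\delta/(4d)$.

\begin{theorem}\label{exit}
Under Assumption \ref{as2} there is $c=c(K,p_i,q_i)>0$ such that
\begin{equation}\label{exit1}
P(\tau_1>T_0)+3E\int_0^{\tau_1}\beta_t\,dt\ge c.
\end{equation}
If $h_0+h_1=h\in L_{d+1}(C_1)$, one can take
$c=N^{-1}\exp(-N\|h\|_{L_{d+1}(C_1)}^{d+1})$ with $N=N(d,\delta)$.
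\end{theorem}

\begin{proof}
We may assume that the left-hand side of \eqref{exit1} is finite. Put
$\gamma=\tau_1\wedge T_0$. By \eqref{kry} and \eqref{drift} the measure
$E\int_0^\gamma I_\Gamma(t,x_t)\,dt$ has a density $G$, and
$f\mapsto\int fG$ is bounded on every $L_{p,q}$ with $d/p+1/q=1$.
Integrals without a differential are taken with respect to $dxdt$.

Let $\eta=1/(40N_0)$. By Lemma \ref{split}, on $C_1$ we have
$h_0+h_1\le h+k_1(t)+k_2(x)$ with nonnegative terms such that $h=0$
outside $C_1$ and
$$
\|k_1\|_{L_1(\bR)}+\|k_2\|_{L_d(\bR^d)}\le\eta,\qquad
M:=\int h^{d+1}\le N(K,p_i,q_i).
$$
For the last assertion of the theorem we simply take $k_1=k_2=0$.

\emph{Step 1. Comparing $h^d$ with $G$.} Let
$A_j=\{2^jG<h^d\}$. Summing a geometric series we get
$\sum_{j\ge1}2^jhGI_{A_j}\le2h^{d+1}$. Hence for
$n=\lfloor12M\eta^{-d-1}\rfloor+1$ there is $j\in\{1,\dots,n\}$ with
\begin{equation}\label{pigeon}
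3\int_{A_j}hG\le 2^{-j}\,6M/n\le2^{-j-1}\eta^{d+1}.
\end{equation}
Fix this $j$ and put $\hat h=h-hI_{A_j}$, so that $\hat h^d\le2^jG$.

\emph{Step 2. A barrier.} Take $\sigma\in(0,\eta/4)$. Choose nonnegative
continuous functions $F(t,x)$, $\tilde k_1(t)$, $\tilde k_2(x)$ with
compact supports such that
$\|\tilde k_1\|_{L_1}+\|\tilde k_2\|_{L_d}\le\eta$ and, with
$k=\tilde k_1+\tilde k_2$,
$$
\|F-\hat h\|_{L_{d+1}}\le\sigma,\qquad
\int\big(|F-\hat h|+|k-k_1-k_2|\big)G\le\sigma.
$$
For $t<\gamma$ we then have $|b_t|\le(F+k)(t,x_t)+\bar\beta_t$, where
$$
\bar\beta_t=\beta_t+\big(hI_{A_j}+|F-\hat h|+|k-k_1-k_2|\big)(t,x_t).
$$
Take $\rho\in(0,\sigma)$ with $\rho\sup F^2\le\delta\sigma$, and let
$\psi(s)=\rho\ln(1+e^{s/\rho})$, $\theta=\psi'$. Then
$$
s_+\le\psi(s)\le s_++\sigma,\qquad0<\theta<1,\qquad
\psi''=\theta(1-\theta)/\rho.
$$
Put $\phi=1/2-|x|^2+2dt/\delta$. By Lemma \ref{test}(i) the map
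$z\mapsto U\big(4F\theta(\phi-z)+3k\big)$ is a contraction of $\cC$ in
the norm $\sup e^{\lambda t}|z|$ if $\lambda$ is large. Let $z$ be its
fixed point and set
$$
V=\phi-z,\qquad f=4F\theta(V)+3k,\qquad
V_\varepsilon=\phi-z^{(\varepsilon)}.
$$
By Lemma \ref{test}(iii), in $[0,T_0]\times\bar B_1$ we have
$|DV_\varepsilon|\le3$ and
$\partial_tV_\varepsilon+a^{ij}D_{ij}V_\varepsilon\ge f^{(\varepsilon)}$
for all $a\in\bS_\delta$. With $\theta$ and $\psi''$ evaluated at
$V_\varepsilon$,
$$
\theta F|DV_\varepsilon|\le3\theta^2F+\theta(1-\theta)F|DV_\varepsilon|
\le3\theta^2F+\delta\psi''|DV_\varepsilon|^2+\sigma.
$$
Therefore, by It\^o's formula, for $t<\gamma$ the drift of
$\psi(V_\varepsilon(t,x_t))$ is at least
$$
\theta f^{(\varepsilon)}-\theta|b_t||DV_\varepsilon|
+\delta\psi''|DV_\varepsilon|^2\ge
\theta f^{(\varepsilon)}-3\theta^2F-3\theta k-3\bar\beta_t-\sigma.
$$
Take expectations and let $\varepsilon\downarrow0$ to obtain
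$$
E\psi(V(\gamma,x_\gamma))\ge V_+(0,0)+\int F\theta^2(V)G
-3E\int_0^\gamma\bar\beta_t\,dt-\sigma.
$$
For $t\le T_0$ we have $V\le\phi\le1$, and $\phi\le0$ if also $|x|=1$.
So the left-hand side is at most $P(\tau_1>T_0)+\sigma$. Denoting the
left-hand side of \eqref{exit1} by $J$ and using \eqref{pigeon}, we get
\begin{equation}\label{dich}
J+2^{-j-1}\eta^{d+1}+6\sigma\ge V_+(0,0)+\int\hat h\theta^2(V)G.
\end{equation}

\emph{Step 3.} If $\|\hat h\theta(V)\|_{L_{d+1}}\le\eta$, then Lemma
\ref{test}(ii) gives $z\le N_0(7\eta+4\sigma)\le1/5$, so that
$V(0,0)\ge3/10$. In the opposite case
$$
\int\hat h\theta^2(V)G\ge2^{-j}\int\big(\hat h\theta(V)\big)^{d+1}
\ge2^{-j}\eta^{d+1}.
$$
Either way the right-hand side of \eqref{dich} is at least
$2^{-j}\eta^{d+1}$. Since $\sigma$ is arbitrary,
$J\ge2^{-n-1}\eta^{d+1}$, which proves both assertions.
\end{proof}

\section{Summability of Green's functions}\label{sec3}

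We first treat a drift that is under control on small scales except for
an arbitrary part $\beta_t$.

\begin{assumption}\label{as3}
There are a progressively measurable $\beta_t\ge0$ and a constant $L$
with the following property. If $\gamma$ is a bounded stopping time,
$\rho\in(0,1]$, and $\tau$ is the first time after $\gamma$ when
$(t,x_t)$ leaves $C_\rho(\gamma,x_\gamma)$, then
\begin{equation}\label{moder}
\rho+E_\gamma\int_\gamma^\tau|b_t|\,dt\le
LE_\gamma\int_\gamma^\tau(\rho^{-1}+\beta_t)\,dt.
\end{equation}
\end{assumption}

\begin{remark}\label{verify}
Suppose that $|b_t|\le h(t,x_t)+\beta_t$ and that \eqref{morrey} holds
for $\rho\le1$. Then Assumption \ref{as3} holds with $L=L(p_0,H)$.
Indeed, parabolic scaling of $C_\rho(\gamma,x_\gamma)$ onto $C_1$ turns
$h$ into a function whose $L_{p_0,q_0}(C_1)$-norm is at most
$H^{1/q_0}$. It remains to use \eqref{drift}, \eqref{exit1}, and
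$T_0P(\tau_1>T_0)\le E\tau_1$.

The assumption also holds, with $L=L(d,\delta)$, if
$|b_t|\le\hat b_t+\beta_t$ and always
$E_\gamma\int_\gamma^\tau\hat b_t\,dt\le\rho/4$, which is a condition of
the type used in \cite{K6}. This follows from It\^o's formula:
$$
\rho^2\le E_\gamma\big(|x_\tau-x_\gamma|^2+\tau-\gamma\big)
\le(1+2d/\delta)E_\gamma(\tau-\gamma)
+2\rho E_\gamma\int_\gamma^\tau|b_t|\,dt.
$$
In particular, it holds whenever $|b_t|\le\beta_t$.
\end{remark}

Call $n\in(1,d]$ \emph{admissible} if there is $N$ such that
$$
E\int_0^{\tau_1}f(t,x_t)\,dt\le N\|f\|_{L_{p,q}}
\quad\text{for }(p,q)=(n+1,n+1),\ (n,\infty),
$$
for all Borel $f\ge0$ and all It\^o processes with $x_0=0$ and
$b\equiv0$. Let $d_*=d_*(d,\delta)$ be the infimum of admissible numbers.
By \cite[Theorem 3.8]{K2}, $d_*<d$.

\begin{theorem}\label{moment}
(a) Under Assumption \ref{as3} there is $d_1=d_1(d,\delta,L)\in[1,d)$
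such that for $d_0\in(d_1,d)$, $p,q\in[1,\infty]$ with $d_0/p+1/q=1$, and
Borel $f\ge0$,
\begin{equation}\label{mom}
E\int_0^\infty e^{-t}f(t,x_t)\,dt\le
N\Big(1+E\int_0^\infty e^{-t}\beta_t^{d/d_0}\,dt\Big)^{d_0/p}
\|f\|_{L_{p,q}}.
\end{equation}
The constant $N$ depends only on $d,\delta,L$, and a closed subinterval
of $(d_1,d)$ containing $d_0$.

(b) If $|b_t|\le\beta_t$, one can take $d_1=d_*$.
\end{theorem}

For part (b) we compare $x_t$ with a process without drift.

\begin{lemma}\label{compare}
Let $Q=[0,T)\times B_1$ with $T=1$ or $2$, let $f$ be Borel with
$|f|\le1$, and let $x_t$ be an It\^o process with $x_0\in B_1$. Then
there is an It\^o process $y_t$ with zero drift and $y_0=x_0$ such that
$$
E\int_0^\tau f(t,x_t)\,dt\le E\int_0^{\hat\tau}f(t,y_t)\,dt
+N(d,\delta)E\int_0^\tau|b_t|\,dt,
$$
where $\tau$ and $\hat\tau$ are the respective exit times from $Q$.
\end{lemma}

\begin{proof}
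By the solvability theorem for Bellman's equations in \cite{DKL}, there
is $u$ with $\|u\|_{W^{1,2}_{d+3}(Q)}\le N$ that vanishes for $t=T$ and
for $|x|=1$ and satisfies
$\partial_tu+\max_{a\in\bS_\delta}a^{ij}D_{ij}u+f=0$ in $Q$. By
embedding, $|Du|\le N$, and smooth approximations of $u$ in
$W^{1,2}_{d+3}(Q)$ converge uniformly together with their gradients. We
may assume that $B=E\int_0^\tau|b_t|\,dt<\infty$. Then \eqref{kry}
justifies It\^o's formula for $u$, which gives
$E\int_0^\tau f\,dt\le u(0,x_0)+NB$. Let $a(t,x)$ be a Borel maximizer in
the equation, equal to the unit matrix outside $Q$. Let $y_t$ be a weak
solution of $dy_t=\sqrt{2a(t,y_t)}\,dw_t$, $y_0=x_0$
(\cite[Theorem 2.6.1]{K0}). The same formula gives
$u(0,x_0)=E\int_0^{\hat\tau}f(t,y_t)\,dt$.
\end{proof}

Two Green's functions will be treated at once. In case (P) we set
$\xi_t=(t,x_t)$ and give $\bR^{d+1}$ the metric
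$\max(|x-y|,|t-s|^{1/2})$. In case (E) we set $\xi_t=x_t$ and use the
Euclidean metric of $\bR^d$. For a ball $S$, the concentric ball with $j$
times the radius is $jS$. Define
$$
\mu(\Gamma)=E\int_0^\infty e^{-t}I_\Gamma(\xi_t)\,dt,\qquad
\nu(\Gamma)=E\int_0^\infty e^{-t}\beta_tI_\Gamma(\xi_t)\,dt,
$$
and let $G$ be the density of the probability measure $\mu$. For part (a)
let $n=d$. For part (b) let $n$ be an admissible number to the left of
the given subinterval. Put $\bar p=n+1$ in case (P) and $\bar p=n$ in
case (E).

The next lemma adapts the argument of Fabes and Stroock \cite{FS}, in the
probabilistic form given to it in \cite{K2}.

\begin{lemma}\label{reverse}
For any ball $S$ of radius $R\le1$ and Borel $f$ with $0\le f\le1$,
\begin{equation}\label{rev}
\int_Sf\,d\mu\le NA\mu(3S)+NR\nu(3S),\qquad
A:=\Big(\frac1{|S|}\int_Sf^{\bar p}\Big)^{1/\bar p},
\end{equation}
where $N=N(L,n)$.
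\end{lemma}

\begin{proof}
Set $f=0$ outside $S$. Let $\tau^0=0$ and let $\tau^{i+1}$ be the first
exit time from $C_R(\tau^i,x_{\tau^i})$ after $\tau^i$. By continuity of
paths, $\tau^i\to\infty$. In the next display the integrals are over
$[\tau^i,\tau^{i+1})$. After scaling, \eqref{kry} in part (a), or Lemma
\ref{compare} and the admissibility of $n$ in part (b), give the first
inequality in
\begin{align*}
E_{\tau^i}\int f(\xi_t)\,dt
&\le NAR\Big(R+E_{\tau^i}\int|b_t|\,dt\Big)+NRE_{\tau^i}\int\beta_t\,dt\\
&\le NE_{\tau^i}\int(A+R\beta_t)\,dt.
\end{align*}
The second follows from \eqref{moder} and $A\le1$. The integral on the
left vanishes unless $\xi_{\tau^i}\in2S$, and in that event $\xi_t\in3S$
on $[\tau^i,\tau^{i+1})$. Multiply by $e^{-\tau^i}I_{2S}(\xi_{\tau^i})$,
take expectations, and sum over $i$. Since $\tau^{i+1}-\tau^i\le1$, this
gives \eqref{rev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moment}]
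We follow the level set proof of Gehring's lemma \cite{Ge,GS}. The
additional point is that balls on which $G$ is large must be small, so
that the factor $R$ in \eqref{rev} yields a gain. Put
$$
\kappa=\frac d{d_0},\quad\kappa'=\frac\kappa{\kappa-1},\quad
r=\frac{\bar p}{\bar p-1},\quad
J=1+E\int_0^\infty e^{-t}\beta_t^\kappa\,dt,
$$
and assume that $J<\infty$. Let $s=(d_0+1)/d_0$ in case (P) and
$s=d_0/(d_0-1)$ in case (E). Write $\mu_k=\mu(G>2^k)$.

\emph{Step 1.} Fix an integer $k_0=k_0(d)\ge1$ such that balls of measure
at most $2^{-k_0}$ have radius at most $1/5$. Let $k\ge k_0$ and
$\lambda=2^k$. Almost every point of $\{G>\lambda\}$ is the center of a
largest ball $S$ with $\mu(S)=\lambda|S|$. Its radius is at most $1/5$,
and $\mu(jS)\le\lambda|jS|$ for $j\ge1$. Vitali's lemma provides disjoint
balls $S_i$ of this kind, of radii $R_i$, such that the $5S_i$ cover
almost all of $\{G>\lambda\}$. Since
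$\lambda|S_i|\le\mu(S_i\cap\{G>\lambda/2\})+\lambda|S_i|/2$,
\begin{equation}\label{weak}
\lambda\sum_i|S_i|\le2\mu_{k-1}.
\end{equation}

Take an integer $l\ge1$ and put $v=\min(G/\lambda,2^l)$ and
$X_i=\int_{5S_i}v^{r-1}d\mu$. Apply \eqref{rev} to $5S_i$ and
$f=(2^{-l}v)^{r-1}$. As $(r-1)\bar p=r$ and
$\int_{5S_i}v^r\le X_i/\lambda$, we get
$$
X_i\le NX_i^{1/\bar p}(\lambda|S_i|)^{1-1/\bar p}
+N2^{l(r-1)}R_i\nu(15S_i).
$$
Call $i$ \emph{bad} if $2^{l(r-1)}R_i\nu(15S_i)>\lambda|S_i|$. If $i$ is
not bad, Young's inequality gives $X_i\le N\lambda|S_i|$ with $N$
independent of $l$. For bad $i$ we use
$X_i\le2^{l(r-1)}\lambda|5S_i|$.

Apply Vitali's lemma again, now to the balls $15S_i$ with bad $i$. We get
a disjoint subfamily whose union $O_k$ satisfies
$\sum_{i\text{ bad}}|S_i|\le N|O_k|$. By construction and \eqref{weak},
for each ball $S$ of this subfamily, of radius $R$,
\begin{equation}\label{bad}
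2^k|S|\le N\mu(S),\qquad2^k|S|\le N(l)R\nu(S),\qquad
\mu(O_k)\le N\mu_{k-1}.
\end{equation}
On $\{G>\lambda\}$ we have
$\sum_{j=0}^l2^{j(r-1)}I_{G>2^j\lambda}\le Nv^{r-1}$. Integrating against
$\mu$ and using the bounds on $X_i$, we arrive at
\begin{equation}\label{level}
\sum_{j=0}^l2^{j(r-1)}\mu_{k+j}\le N_1\mu_{k-1}+N(l)2^k|O_k|,
\end{equation}
where $N_1=N_1(L,n)\ge1$ does not depend on $l$.

\emph{Step 2.} Fix $l=\lceil2^{r+2}N_1\rceil$. In part (a) we have
$s\to r$ as $d_0\uparrow d$, and we choose $d_1$ so that $s\le r+1/l$ for
all $d_0\in(d_1,d)$ in both cases (P) and (E). In part (b) we have $s<r$
because $d_0>n$. Thus always
$$
\sum_{j=0}^l2^{j(r-s)}\ge l/2\ge2^{r+1}N_1\ge2\cdot2^{s-1}N_1.
$$
For $M\ge k_0$ let $Y=\sum_{k=0}^M2^{k(s-1)}\mu_k$, which is finite.
Multiply \eqref{level} by $2^{k(s-1)}$ and sum over $k_0\le k\le M$. The
left-hand side is at least $(Y-N)\sum_j2^{j(r-s)}$, and the first term on
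the right contributes at most $2^{s-1}N_1Y$. Hence
\begin{equation}\label{Y}
Y\le N+N\sum_{k=k_0}^M2^{ks}|O_k|.
\end{equation}

\emph{Step 3.} In case (P) a ball of radius $R$ has $\mu(S)\le2R^2$. So
the first inequality in \eqref{bad} gives $R\le N2^{-k/d}$, and the
second gives $2^k|O_k|\le N2^{-k/d}\nu(O_k)$. In case (E) the second
inequality reads $2^k|S|^{(d-1)/d}\le N\nu(S)$, whence
$2^k|O_k|^{(d-1)/d}\le N\nu(O_k)$. Now $s-1=\kappa/d$ in case (P) and
$s-1=\kappa/(d-\kappa)$ in case (E). Therefore, with $\chi=1$ and
$\chi=d/(d-1)$, respectively,
$$
2^{ks}|O_k|\le N\big(2^{k(s-1)/\kappa'}\nu(O_k)\big)^\chi.
$$
The sum in \eqref{Y} is thus at most $N(\int\Lambda\,d\nu)^\chi$, where
$\Lambda=\sum_{k=k_0}^M2^{k(s-1)/\kappa'}I_{O_k}$. At each point
$\Lambda$ is at most a constant times its largest term, so by \eqref{bad}
$$
\int\Lambda^{\kappa'}d\mu\le N\sum_{k=k_0}^M2^{k(s-1)}\mu(O_k)\le NY.
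$$
By H\"older's inequality
$\int\Lambda\,d\nu\le NJ^{1/\kappa}Y^{1/\kappa'}$, and so
$Y\le N+NJ^{\chi/\kappa}Y^{\chi/\kappa'}$. Here $\chi<\kappa'$ because
$d_0>1$. It follows that $Y\le NJ$ in case (P) and $Y\le NJ^s$ in case
(E). Letting $M\to\infty$ we conclude that
$$
\|G\|_{L_s}\le NJ^{d_0/(d_0+1)}\ \text{ in case (P)},\qquad
\|G\|_{L_s(\bR^d)}\le NJ\ \text{ in case (E)}.
$$
All constants stay bounded when $d_0$ varies in a closed subinterval of
$(d_1,d)$.

\emph{Step 4.} We have proved \eqref{mom} for the pairs $(d_0+1,d_0+1)$
and $(d_0,\infty)$, and it is trivial for $(\infty,1)$. For other pairs
let $\|f\|_{L_{p,q}}=1$ and use Lemma \ref{split} with $d_0$ in place of
$n$. The left-hand side of \eqref{mom} is at most
\begin{align*}
\eta+NJ^{d_0/(d_0+1)}\eta^{1-p/(d_0+1)}&\quad\text{if }p\ge q,\\
NJ\eta+NJ^{d_0/(d_0+1)}\eta^{1-q/(d_0+1)}&\quad\text{if }p<q.
\end{align*}
The choices $\eta=J^{d_0/p}$ and $\eta=J^{-1/q}$, respectively, give
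\eqref{mom}.
\end{proof}

Here is our main result.

\begin{theorem}\label{main}
Let $h\ge0$ satisfy \eqref{morrey} for all $(t,x)$ and $\rho\le1$. There
is $d_1=d_1(d,\delta,p_0,H)\in[1,d)$, which can be taken equal to $d_*$
if $h=0$, with the following property. Let $d_0\in(d_1,d)$, let $p_1,q_1$
satisfy \eqref{super}, and let $x_t$ be an It\^o process with $x_0=0$ and
$$
|b_t|\le(h+g)(t,x_t),\qquad g\ge0,\qquad
\sup_{t,x}\|g\|_{L_{p_1,q_1}(C_1(t,x))}\le K.
$$
Then for all $p,q\in[1,\infty]$ with $d_0/p+1/q\le1$ and Borel $f\ge0$,
\begin{equation}\label{mainest}
E\int_0^\infty e^{-t}f(t,x_t)\,dt\le
N\big\|e^{-c(|x|+t)}fI_{t\ge0}\big\|_{L_{p,q}},
\end{equation}
where $N$ and $c>0$ depend only on $d,\delta,p_0,H,d_0,p_1,q_1,K$.
\end{theorem}

\begin{proof}
Take $d_1$ from Theorem \ref{moment} and Remark \ref{verify}. We may
assume equality in \eqref{super}, that is, $d/p_1+\kappa/q_1=1$ with
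$\kappa=d/d_0$. Theorem \ref{moment} applies to the process whose drift
is switched off after $\tau_1$, with $\beta_t=g(t,x_t)I_{t<\tau_1}$. We
do not yet know that $\beta^\kappa$ is integrable, so we approach
$\kappa$ from below. Define
$$
\kappa_0=1,\qquad
\frac1{\kappa_{j+1}}=\frac d{p_1\kappa_j}+\frac1{q_1},\qquad
J_j=1+E\int_0^{\tau_1}g^{\kappa_j}(t,x_t)\,dt.
$$
Then $\kappa_j$ increases strictly to $\kappa$. Estimate \eqref{kry} with
the pair $(p_1/\kappa_1,q_1/\kappa_1)$ and \eqref{drift} give $J_1\le N$.
For $j\ge1$ apply \eqref{mom} with $d/\kappa_j\in[d_0,d/\kappa_1]$ in
place of $d_0$, the pair $(p_1/\kappa_{j+1},q_1/\kappa_{j+1})$, and
$f=g^{\kappa_{j+1}}I_{C_1}$. We obtain
$$
J_{j+1}\le NJ_j^{1-\kappa_{j+1}/q_1}\le NJ_j^{1-1/q_1}
$$
with $N$ independent of $j$. Hence $J_j\le N$ for all $j$, and
$E\int_0^{\tau_1}g^\kappa(t,x_t)\,dt\le N$ by Fatou's lemma. One more
application of \eqref{mom} yields
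\begin{equation}\label{local}
E\int_0^{\tau_1}f(t,x_t)\,dt\le N\|f\|_{L_{p,q}(C_1)}
\end{equation}
for $d_0/p+1/q=1$, and then, by H\"older's inequality, for
$d_0/p+1/q\le1$.

Return to the original process and take the times $\tau^i$ from the proof
of Lemma \ref{reverse} with $R=1$. Theorem \ref{exit}, with $h_0=h$,
$h_1=g$, and $\beta=0$, gives
$E_{\tau^i}e^{-(\tau^{i+1}-\tau^i)}\le e^{-3c}$ for some $c>0$. So
$Ee^{-\tau^i}\le e^{-3ci}$. Also $|x_t|+t\le2(i+1)$ for $t<\tau^{i+1}$.
By the conditional form of \eqref{local}, the left-hand side of
\eqref{mainest} is at most the norm on its right times
$N\sum_ie^{-3ci}e^{2c(i+1)}<\infty$.
\end{proof}

\begin{remark}
If $g=0$ and \eqref{morrey} holds for all $\rho$, scaling turns
\eqref{mainest} into
$$
E\int_0^\infty e^{-\lambda t}f(t,x_t)\,dt\le N\lambda^{-1+d/(2p)+1/q}
\big\|e^{-c(\sqrt\lambda|x|+\lambda t)}fI_{t\ge0}\big\|_{L_{p,q}},
\quad\lambda>0.
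$$
Up to the values of the constants this contains \cite[Theorem 3.6]{K2},
with no hypothesis involving $W$.
\end{remark}

Taking $h=0$, $p_1=q_1$, and $d_0=d/(p_1-d)$, we get the following by
duality.

\begin{corollary}\label{green}
If $|b_t|\le g(t,x_t)$, where $g\in L_{p_1}$ and $d+1<p_1<d+d/d_*$, then
the Green's function $G$ of $(t,x_t)$ satisfies
$\|G\|_{L_{p_1/d}}\le N(d,\delta,p_1,\|g\|_{L_{p_1}})$.
\end{corollary}

By the definition of $d_*$, the range of $d_0$ in Theorem \ref{main}
cannot be extended below $d_*$. The remaining exponents are sharp as
well.

\begin{example}\label{sharp}
Let $p_1\in(d,\infty)$, $q_1\in[1,\infty)$, $\kappa=q_1(1-d/p_1)$,
$r\in(0,1)$, and $T=r^\kappa$. Consider
$$
dx_t=\sqrt2\,dw_t-\frac{4d\,x_t}{r^2+|x_t|^2}I_{t\le T}\,dt,\qquad x_0=0.
$$
The drift is dominated by $g=4d(r^2+|x|^2)^{-1/2}I_{[0,T]}(t)$, whose
$L_{p_1,q_1}$-norm is finite and independent of $r$. By It\^o's formula
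$$
0\le E|x_T|^2\le2dT-4dE\int_0^TI_{|x_t|\ge r}\,dt.
$$
Let $f$ be the indicator of $[0,T]\times B_r$. Then the left-hand side of
\eqref{alek} is at least $r^\kappa/(2e)$, while
$\|f\|_{L_{p,q}}=Nr^{d/p+\kappa/q}$. Letting $r\downarrow0$ we see that
\eqref{alek}, with $N$ depending on $g$ only through its norm, requires
$(d/\kappa)/p+1/q\le1$. Thus $d_0\ge d/\kappa$, which is \eqref{super},
is necessary, and the exponent $p_1/d$ in Corollary \ref{green} cannot be
raised. For $\kappa=1$ the example shows that a bound on the
$L_{p_0,q_0}$-norm alone gives no $d_0<d$.
\end{example}

\section{An application to Harnack's inequality}\label{sec4}

In this section $|b_t|\le h(t,x_t)$, and we write
$\cE(\Gamma)=\int_\Gamma h^{d+1}dxdt$. Scaling $C_r$ onto $C_1$ divides
$\cE$ by $r$. So Theorem \ref{exit} says that, if
$\cE(C_r(t,x))\le Kr$, a process that is at $x$ at time $t$ stays in
$B_r(x)$ during $[t,t+T_0r^2]$ with conditional probability at least
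$c(K)$.

\begin{lemma}\label{steer}
Let $T,|v|\le M$, $\varepsilon>0$, and $\varphi_t=x_0+vt$. Suppose that
the tube $Z=\{0\le t\le T,\ |x-\varphi_t|<\varepsilon\}$ satisfies
$\cE(Z)\le K$. Then $(t,x_t)$ stays in $Z$ during $[0,T]$ with
probability at least $c(K,M,\varepsilon)>0$.
\end{lemma}

\begin{proof}
Switch the drift off after $T$. Put $r=\varepsilon/2$, $\Delta=T_0r^2$,
and $e_j=x_{j\Delta}-\varphi_{j\Delta}$. Given $\cF_{j\Delta}$ and
$|e_j|<r$, consider
$$
y_s=x_{j\Delta+s}-\varphi_{j\Delta+s}-(1-s/\Delta)e_j,\qquad s\le\Delta.
$$
This process starts at zero, and $|y_s|<r$ implies
$|x_{j\Delta+s}-\varphi_{j\Delta+s}|<\varepsilon$. As long as $|y_s|<r$,
its drift is dominated by $M+r/\Delta+\tilde h(s,y_s)$, where $\tilde h$
is obtained from $hI_Z$ by a measure preserving affine change of
variables. By Theorem \ref{exit}, with conditional probability at least
$c$ we have $|y_s|<r$ on $[0,\Delta]$, and then $|e_{j+1}|<r$. At most
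$M/\Delta+1$ such steps are needed.
\end{proof}

We use the following form of the Krylov--Safonov estimate; see
\cite[Section 3]{K4} or \cite[Chapter 2]{K7}. If $b\equiv0$,
$|x_0|\le1/2$, and $\Gamma\subset C_1(1,0)$ is a Borel set with
$|\Gamma|\ge\alpha>0$, then the expected time spent by $(t,x_t)$ in
$\Gamma$ before leaving $[0,2)\times B_1$ is at least
$c_0(d,\delta,\alpha)>0$.

\begin{theorem}\label{hit}
Let $x_0=0$ and $\cE(C_1)\le K$. For compact $\Gamma\subset C_1$ let
$\pi(\Gamma)$ be the probability that $(t,x_t)$ hits $\Gamma$ before
$\tau_1$.

(i) If $|\Gamma|\ge\alpha>0$, then $\pi(\Gamma)\ge c(K,\alpha)>0$.

(ii) For each $\theta>0$ there is $\alpha(K,\theta)>0$ such that
$|C_1\setminus\Gamma|\le\alpha$ implies $\pi(\Gamma)\ge1-\theta$.
\end{theorem}

\begin{proof}
We may assume that $h=0$ outside $C_1$.

(i) Choose $\varepsilon=\varepsilon(\alpha)>0$ so that the part $\Gamma'$
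of $\Gamma$ at Euclidean distance at least $\varepsilon$ from
$\partial C_1$ has measure at least $\alpha/2$. For $r<\varepsilon/4$ and
$z=(t,y)$ set
$$
Q_z=[t,t+2r^2)\times B_r(y),\qquad
\omega(z)=|\Gamma'\cap C_r(t+r^2,y)|/|C_r|.
$$
If $\omega(z)>0$, then $Q_z\subset C_1$ and $t\ge\varepsilon/2$. Since
$\omega\le1$ and $\int\omega\,dz\ge\alpha/2$, we have
$\omega\ge\alpha/(4|C_1|)$ on a set of measure at least $\alpha/4$. Since
$\int\cE(Q_z)\,dz\le2K|C_r|$, this set contains a point $z$ with
$\cE(Q_z)\le8K|C_r|/\alpha$.

Scale $Q_z$ onto $[0,2)\times B_1$. There the $L_{d+1}$-norm of the
rescaled $h$ is at most $N(K,\alpha)r$. By \eqref{kry} and localization,
for small $r$ the expected integral of $|b|$ up to the exit time is at
most $Nr$. Apply Lemma \ref{compare} with $-f$ the indicator of the
rescaled $\Gamma$. From any starting point in $B_{1/2}$ the expected time
in this set is at least $c_0(d,\delta,\alpha/4)-Nr$. Fix $r=r(K,\alpha)$
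so that this exceeds $c_0/2$. Then, given $x_t\in B_{r/2}(y)$, the
process hits $\Gamma$ before leaving $Q_z$ with probability at least
$c_0/4$. By Lemma \ref{steer} with $v=y/t$ and tube radius $r/2$, it
reaches $\{t\}\times B_{r/2}(y)$ before $\tau_1$ with probability at
least $c(K,\alpha)$.

(ii) Let $r=1/(2n)$. At least $n/2$ of the shells
$\{(2j-2)r<|x|<2jr\}$, $j=1,\dots,n$, have $\cE\le4Kr$. For such $j$,
after $|x_t|$ first reaches $(2j-1)r$ the process stays for time $T_0r^2$
within distance less than $r$ of that position with conditional
probability at least $c(4K)$. Whether it does so is decided before
$|x_t|$ reaches $(2j+1)r$. Hence
$P(\tau_1\le T_0r^2)\le(1-c)^{n/2}\le\theta/2$ for a suitable $n$. By
\eqref{kry} and \eqref{drift},
$$
1-\pi(\Gamma)\le\frac\theta2+\frac1{T_0r^2}
E\int_0^{\tau_1}I_{C_1\setminus\Gamma}(t,x_t)\,dt
\le\frac\theta2+N(K,\theta)\alpha^{1/(d+1)},
$$
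and it remains to take $\alpha$ small.
\end{proof}

Call a bounded Borel function $u$ on $\bar C_2$ \emph{caloric} if for
each $(t,x)\in C_2$ there is an It\^o process with $x_0=x$ and
$|b_s|\le h(t+s,x_s)$ such that $u(t,x)=Eu(t+\gamma,x_\gamma)$ whenever
$\gamma$ is the first time $(t+s,x_s)$ leaves $C_2$ or hits a given
closed set. This includes expectations of bounded Borel functions of the
exit point for the strong Markov processes with drift in $L_{d+1}$
constructed in \cite{K1}. By It\^o's formula it also includes
$C^{1,2}(\bar C_2)$-solutions of
$\partial_tu+a^{ij}D_{ij}u+b^iD_iu=0$ with Borel $a\in\bS_\delta$ and
$|b|\le h\in L_{d+1}$.

\begin{theorem}\label{harnack}
If $\cE(C_2)\le K$ and $u\ge0$ is caloric, then
$$
u(t,y)\le N(d,\delta,K)\,u(0,x)\qquad
\text{for }|x|,|y|\le1,\quad1\le t\le2.
$$
\end{theorem}

\begin{proof}
The weighted supremum used at the end of the proof comes from \cite{KS}.
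To make it work we first choose a cylinder near whose boundary $h$
behaves as if \eqref{morrey} held. Apply the weak type inequality for the
one-dimensional maximal function to the images of the measure
$\cE(\cdot\cap C_2)$ under $(t,y)\mapsto|y|$ and $(t,y)\mapsto t$. We
find $\rho\in(3/2,2)$ and $T\in(3,4)$ such that these images give mass at
most $NKr$ to $[\rho-r,\rho+r]$ and to $[T-r,T+r]$, respectively, for all
$r>0$. On $D=[0,T)\times B_\rho$ define
$\ell(t,y)=\min(\rho-|y|,\sqrt{T-t})\le2$. This function is
$1$-Lipschitz in the parabolic metric, and
\begin{equation}\label{layer}
\cE(D\cap\{\ell\le r\})\le NKr,\qquad r>0.
\end{equation}

Fix $|x|\le1$ and $z=(t,y)\in D$ with $t\ge1$. Put $R=\ell(z)$ and
$Q=C_{R/2}(z)$. Let $n$ be the least integer with $2^{-n}\le R/100$, and
set
$$
t_j=(1-4^{-j})t,\qquad y_j=y+2^{-j}(x-y),\qquad0\le j\le n.
$$
Note that $|y_j|\le\rho-2^{-j-1}$. Consider the process starting at
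$(0,x)$, and suppose that $j<n$ and $|x_{t_j}-y_j|\le2^{-j-3}$. The tube
of radius $2^{-j-4}$ around the segment from $(t_j,x_{t_j})$ to
$(t_{j+1},y_{j+1})$ lies in $D\cap\{\ell\le N2^{-j}\}$. By \eqref{layer}
and Lemma \ref{steer}, applied on the scale $2^{-j}$, the process follows
this tube with conditional probability at least $2^{-\lambda}$, where
$\lambda=\lambda(K)>0$. Thus, with probability at least
$2^{-n\lambda}\ge(R/200)^\lambda$, it stays in $D$ until $t_n$ and
$|x_{t_n}-y_n|\le2^{-n-3}$. In that event
$$
Q\subset C_{3R/4}(t_n,x_{t_n})\subset D\cap\{\ell\le2R\}.
$$
By \eqref{layer} and Theorem \ref{hit}(i), for any compact
$\Gamma\subset Q$ with $|\Gamma|\ge\alpha|Q|$,
$$
u(0,x)\ge c_1R^\lambda\inf_\Gamma u,\qquad c_1=c_1(K,\alpha)>0.
$$
Consequently, $|Q\cap\{u>M\}|\le\alpha|Q|$ for every
$M>c_1^{-1}R^{-\lambda}u(0,x)$.

Let $\theta=2^{-\lambda-1}$. By \eqref{layer} and Theorem \ref{hit}(ii)
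we can fix $\alpha=\alpha(K)$ so that the process starting at $z$ hits
any compact $\Gamma\subset Q$ with $|Q\setminus\Gamma|\le2\alpha|Q|$
before leaving $Q$ with probability at least $1-\theta$. Choosing
$\Gamma\subset\{u\le M\}$ we get $u(z)\le M+\theta\sup_{\bar Q}u$. On
$\bar Q$ we have $\ell\ge R/2$. Therefore the finite quantity
$\Sigma=\sup_{D\cap\{t\ge1\}}\ell^\lambda u$ satisfies
$$
\Sigma\le c_1^{-1}u(0,x)+\theta2^\lambda\Sigma
=c_1^{-1}u(0,x)+\Sigma/2.
$$
Since $\ell\ge1/2$ on $[1,2]\times\bar B_1$, the assertion follows.
\end{proof}

\begin{remark}
On $C_{2R}$ the constant in Theorem \ref{harnack} depends on
$\cE(C_{2R})/R$, which may be unbounded as $R\downarrow0$. So the theorem
does not imply H\"older continuity of caloric functions.
\end{remark}

\end{document}
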